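\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Quasi-periodic solutions with prescribed Taylor coefficients
for the KP, Toda and BKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theta-functions of algebraic curves satisfy the bilinear relations of the KP,
2D Toda lattice and BKP hierarchies. We prove a converse: any formal solution
of these relations with $\tau(0)\ne0$ coincides up to any given weight $N$ with
a theta-functional solution on a smooth curve. For a general solution we find
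the least possible genus. It equals $\lceil (N-1)(N-2)/8\rceil$ for KP and
$N(N-1)/2$ for the Toda lattice, while for BKP the least dimension of the Prym
variety is $\lceil\frac14\lfloor (N-1)^2/4\rfloor\rceil$. About twice these
values suffice for every solution. In the KP and Toda cases we also find, up to
one unit, the weight at which the Taylor coefficients determine general
algebraic-geometrical data uniquely.
\end{abstract}

\tableofcontents

\section{Introduction}

Algebraic curves produce exact solutions of soliton equations. For the
Kadomtsev-Petviashvili (KP) equation and the 2D Toda lattice the construction
is due to Krichever \cite{K77,K81}. Date, Jimbo, Kashiwara and Miwa
\cite{DJKM82} extended it to the BKP hierarchy, where Jacobians are replaced by
Prym varieties. Zabrodin \cite{Z23} gave a uniform account of the three cases,
showing how the theta-functional tau-functions satisfy the bilinear relations
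of the Kyoto school. The multi-component case was treated afterwards by
Krichever and Zabrodin \cite{KZ23}.

These results lead from curves to bilinear relations. In the opposite direction
one asks how much of the space of solutions is reached by curves of a given
genus. Dubrovin \cite{D19} proved that the logarithm of any KdV tau-function is
approximated to any order, modulo quadratic terms, by logarithms of
hyperelliptic theta-functions. Recently Zhou \cite{Zhou} obtained such a theorem
for the Gelfand-Dickey hierarchies, and Quaschner and Steneker \cite{QS} proved
jet-density of finite-gap solutions for classes of BKM systems. All these
systems are $(1+1)$-dimensional. Here we consider the three $(2+1)$-dimensional
hierarchies of \cite{Z23}, and compute the dimension of the set reached for
every genus and every order.

Let the time $t_j$ have weight $j$. The {\it $N$-jet} of a tau-function
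normalized by $\tau(0)=1$ is the collection of its Taylor coefficients of weight
at most $N$. (For the Toda lattice see section \ref{s:todabil}.) Let $S_N$ be
the set of $N$-jets of all formal solutions of the bilinear relation. Let
$X_{g,N}\subset S_N$ be the set of $N$-jets of the quasi-periodic solutions
associated with smooth curves of genus $g$. For BKP, $g$ is the dimension of
the Prym variety. As usual, a quasi-periodic tau-function may be multiplied by
the exponential of a linear function of the times. No extra quadratic term is
allowed. We work over $\CC$ and impose no reality conditions.

Throughout, $N\ge2$. The set $S_N$ is an affine space of dimension
$\kappa_N+d_N$, where
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 &\kappa_N&d_N&g_N:=\lceil d_N/4\rceil\\ \hline
\text{KP}&2N-1&(N-1)(N-2)/2&\lceil (N-1)(N-2)/8\rceil\\
\text{Toda}&4N+2&2N^2-2N-2&N(N-1)/2\\
\text{BKP}&N&\lfloor (N-1)^2/4\rfloor&\lceil\frac14\lfloor (N-1)^2/4\rfloor\rceil
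\end{array}
$$

\begin{theorem}\label{T1}
For each of the three hierarchies and all $g\ge0$, the set $X_{g,N}$ is
constructible and
$$\dim X_{g,N}=\kappa_N+\min(4g,d_N).$$
In particular, it contains a non-empty Zariski open subset of $S_N$ if and only
if $g\ge g_N$.
\end{theorem}

Thus $g\ge g_N$ is exactly the condition under which the coefficients of weight
at most $N$ of the genus $g$ solutions obey no polynomial identities other than
those implied by the bilinear relation.

\begin{theorem}\label{T2}
We have $X_{g,N}=S_N$ for all $g\ge2g_N+2$ in the KP and BKP cases, and for all
$g\ge2g_N+9$ in the Toda case.
\end{theorem}

In the KP and Toda cases the $N$-jet depends only on the pointed curve, the line
bundle, and finitely many coefficients of the local parameters and
trivializations. These truncated data form a variety $\cP_{g,N}$ of dimension
$4g+\kappa_N$ (section \ref{s:data}).

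\begin{theorem}\label{T3}
In the KP and Toda cases, if $4\le 4g\le d_N$, then the map
$\cP_{g,N+1}\to S_{N+1}$ is birational onto its image.
\end{theorem}

For example, a general pointed curve of genus $g$ with a line bundle is
determined by the coefficients of its KP tau-function of weight at most
$\sqrt{8g}+4$. If $d_N<4g$, the map $\cP_{g,N}\to S_N$ has fibers of positive
dimension, so the weight in Theorem \ref{T3} is optimal up to one unit. The
bounds in Theorem \ref{T2} are asymptotically within a factor two of the
optimal ones, which we do not determine.

The proofs use curves with thin handles, for which the solution is close to a
sum of $g$ plane waves with four parameters each. This picture is classical;
see \cite{Fay,TZ} for sewing and \cite{D04} for the small amplitude expansion.
What has to be shown is that the $4g$ parameters remain independent after
truncation. In the linear approximation this is a question about secant
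varieties of toric threefolds, which we answer by Draisma's method of cutting
lattice configurations \cite{Dr}. One of our families of configurations is the
case of $\mathbb P^2\times\mathbb P^1$, treated by this method in \cite{BD}. For
BKP the linear approximation loses rank in two cases, one being the classical
defect of pairs of plane cubics \cite{London}. We show that resonant
interaction of the waves restores the rank.

Section 2 contains the known facts that we use and the lemmas common to all
cases. Sections 3, 4 and 5 deal with the KP, 2D Toda lattice and BKP
hierarchies. In each of them we recall the bilinear relation, expand the
solution for thin handles, and deduce the theorems.

\section{Algebraic-geometrical preliminaries}

\subsection{Arbitrary curves}\label{s:data}

\paragraph{Affine coordinates.}
Put $M=1$ for KP and $M=2$ for the Toda lattice. The big cell of the Sato
Grassmannian consists of the subspaces $W\subset\CC((k^{-1}))^M$ that project
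isomorphically onto $\CC[k]^M$. Such a subspace has a unique basis
\begin{equation}\label{basis}
\psi^\nu_j=k^j{\bf e}_\nu+\sum_{\mu=1}^M\sum_{i\ge0}
A^{\mu\nu}_{ij}k^{-i-1}{\bf e}_\mu,\qquad j\ge0,\quad 1\le\nu\le M.
\end{equation}
We give $A^{\mu\nu}_{ij}$ the weight $i+j+1$. By Sato's theorem
(\cite{Sato,HB}; for $M=2$ see \cite{UT,KL}), normalized formal tau-functions
are in bijection with arbitrary arrays $A$. A Taylor coefficient of weight $m$
is a polynomial in $A$, homogeneous of weight $m$, and conversely. So the
$A^{\mu\nu}_{ij}$ with $i+j<N$ are coordinates on $S_N$, and
$\dim S_N=M^2N(N+1)/2$.

\paragraph{Krichever data.}
The data of genus $g$ are a smooth compact connected curve $\Gamma$ of genus
$g$, distinct points $P_1,\dots,P_M$, local parameters $k^{-1}$ at them, and a
line bundle $L$ trivialized near them, such that $L(-\sum P_\mu)$ has
$h^0=h^1=0$. The expansions of the meromorphic sections of $L$ with poles only
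at the $P_\mu$ form a point $W$ of the big cell. We use two standard facts.
\begin{itemize}
\item The tau-functions of these points are exactly the theta-functional
solutions \eqref{taukp}, \eqref{tautoda} with $\Theta(\vec Z)\ne0$, multiplied
by exponentials of linear functions. The vector $\vec Z$ encodes $L$, and the
trivializations affect only the linear function \cite{K77,SW,Z23,KZ23}.
\item The subspace $W$ determines the data up to isomorphism, also when the
local parameters and trivializations are formal (cf.\ \cite[\S6]{SW}). Indeed,
$W$ is an invertible module over the ring of functions on
$\Gamma\setminus\{P_\mu\}$, so this ring is recovered as $\{f:fW\subset W\}$.
\end{itemize}

\paragraph{Truncated data.}
Changes of the trivialization and of the local parameter at $P_\mu$ act on the
$\mu$th component by the operators
\begin{equation}\label{triv}
\exp\sum_{m\ge0}k^{-m}\bigl(c_m+c_m'k\p_k\bigr).
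\end{equation}
They do not raise the degree in $k$, hence they act on $S_N$, and by
\eqref{basis} the terms with $m>N$ act trivially. Let $\cP_{g,N}$ be the moduli
space of data in which the local parameters and trivializations are given up to
factors $1+O(k^{-N-1})$. Such data have no automorphisms, and $\cP_{g,N}$ is an
irreducible variety of dimension
\begin{equation}\label{count}
(3g-3+M)+g+2M(N+1)-1=4g+\kappa_N .
\end{equation}
Here $-1$ accounts for the scalar automorphisms of $L$. The section
$\psi^\nu_j$ is found by inverting the map that takes a section to its
principal parts. Hence $\cP_{g,N}\to S_N$ is a morphism of varieties. Its image
$X_{g,N}$ is constructible, of dimension at most $\kappa_N+\min(4g,d_N)$.

\paragraph{Scaling.}
A simultaneous rescaling of the local parameters multiplies the coefficients of
weight $m$ by $\lambda^m$. It preserves $X_{g,N}$ and brings any jet arbitrarily
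close to the origin $A=0$. So {\it for Theorem \ref{T2} it is enough to show
that $X_{g,N}$ contains a neighborhood of the origin}. The same holds for BKP,
the origin being the jet of $\tau=1$.

\subsection{Curves with thin handles}\label{s:sew}

Let $\Sigma$ be one of the following: a sphere with coordinate $z$ and marked
point $\infty$; two such spheres; one sphere with marked points $\infty$ and
$0$. A function $\psi(z)$ is expanded at $\infty$ as $\psi(k)$, and at a marked
point $0$ as $k^{-1}\psi(1/k)$. This fixes the local parameters and
trivializations.

Take distinct unmarked points $p_e\in\Sigma$, arranged in pairs $\{e,\bar e\}$,
and small non-zero amplitudes $a_e$. Fix $\eta>0$ such that the discs
$|z-p_e|\le2\eta$ are disjoint and contain no marked point. Put $u=z-p_e$ and
$u'=z-p_{\bar e}$, and let $\rho_e(u)$ be a non-vanishing holomorphic function
in the disc with $\rho_e(0)=1$. We take $\rho_e=1$ except in section
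\ref{s:bkp}. Remove the discs $|u|\le|a_ea_{\bar e}|/2\eta$ and identify the
remaining annuli by $uu'=a_ea_{\bar e}$. This gives a smooth curve $\Gamma$,
which we require to be connected. The sections of $L$ are, by definition, the
functions $\psi$ such that
\begin{equation}\label{glue}
F_e(u)=\frac{a_e}{u}\,F_{\bar e}(u'),\qquad F_e(u):=\psi(p_e+u)/\rho_e(u).
\end{equation}
The conditions for $e$ and $\bar e$ are equivalent.

\begin{lemma}\label{L:sew}
Let the amplitudes be small enough. For each rational function $\psi_0$ on
$\Sigma$ with poles only at the marked points there is a unique section
$\psi=\psi_0+\sum_e\phi_e$, where $\phi_e$ is a series in negative powers of
$z-p_e$ on the sphere containing $p_e$, and is zero on the other sphere. It
depends holomorphically on the points and on the amplitudes, including zero
amplitudes, and
\begin{equation}\label{expand}
\phi_e=\frac{a_e}{z-p_e}\Bigl(\psi_0(p_{\bar e})+\sum_{e'\ne\bar e}
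\frac{a_{e'}\psi_0(p_{\bar e'})}{p_{\bar e}-p_{e'}}
-a_{\bar e}\,\rho_{\bar e}'(0)\psi_0(p_e)\Bigr)+O(a^3).
\end{equation}
The sum is over the points $p_{e'}$ on the same sphere as $p_{\bar e}$.
\end{lemma}

\begin{proof}
Let $\pm$ denote the regular and the polar part of a Laurent series on
$|u|=\eta$. The regular part of \eqref{glue} for $e$ is equivalent to its polar
part for $\bar e$, so it suffices to impose all the polar parts. The map
$F^-\mapsto(\rho_eF^-)^-$ is invertible and takes $F_e^-$ to $\phi_e$. Hence
\eqref{glue} is equivalent to the linear system
$$
\phi_e=\Bigl(\rho_e(u)\,\frac{a_e}{u}\,
F_{\bar e}^+\bigl(a_ea_{\bar e}/u\bigr)\Bigr)^- .
$$
Consider it in the Banach space of series converging absolutely on $|u|=\eta$.
The operator acting on the unknowns on the right is holomorphic in the
parameters and has norm $O(a)$. The system is therefore solved uniquely by
iteration, and two iterations give \eqref{expand}. Since $F^+_{\bar e}$ is
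holomorphic for $|u'|<2\eta$, the system itself continues $\phi_e$ to the whole
annulus.
\end{proof}

Every section with poles only at the marked points has this form, and the
$\phi_e$ contribute only negative powers of $k$. So $W$ lies in the big cell.
The kernel and cokernel of $W\to\CC[k]^M$ are $H^0$ and $H^1$ of
$L(-\sum P_\mu)$, so we have obtained Krichever data.

\paragraph{The linear approximation.}
We shall multiply the amplitudes and the parameters $c=(c_m,c'_m)$ in
\eqref{triv} by a small $\ep$. In each case there will be a space $V$ of
(Laurent) polynomials $f(p,q)$ and local coordinates $y\in V^*$ on $S_N$ in
which the jet is a holomorphic function
\begin{equation}\label{y}
y=\ep\bigl(\Phi(x)+Tc\bigr)+\ep^2\Phi_2(x,c)+O(\ep^3),
\end{equation}
\begin{equation}\label{Phi}
\langle f,\Phi(x)\rangle=\sum_{\alpha=1}^g\bigl(a_\alpha f(p_\alpha,q_\alpha)
+b_\alpha f(q_\alpha,p_\alpha)\bigr).
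\end{equation}
Here $x$ consists of $g$ quadruples $(p_\alpha,q_\alpha,a_\alpha,b_\alpha)$. The
map $T$ is linear, and its image is the annihilator of the subspace
$V_0\subset V$ of polynomials divisible by $(p-q)^2$. We call $x$ {\it
admissible} if the points $p_e$ are distinct and unmarked and the amplitudes are
finite and non-zero. This excludes finitely many hypersurfaces, each involving
at most two quadruples. Let $\Phi_0(x)\in V_0^*$ be the restriction of
$\Phi(x)$.

\begin{lemma}\label{L:red}
{\rm (a)} $\dim X_{g,N}$ is at least $\dim V/V_0$ plus the generic rank of
$\Phi_0$.

{\rm (b)} If $\Phi_0$ with $g_*$ quadruples has rank $\dim V_0$, and
$g\ge2g_*+2$, then $X_{g,N}$ contains a neighborhood of $y=0$.
\end{lemma}

\begin{proof}
The map $y/\ep$ is holomorphic at $\ep=0$, so (a) follows from semicontinuity of
the rank.

For (b), take $g_*+1$ general quadruples, so that any $g_*$ of them give a
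surjective differential. Repeat each with $(a,b)$ replaced by $(-a,-b)$, and add
quadruples with $a=b=0$ to make $g$ in all. At this point $\Phi_0=0$, and
$d\Phi_0$ stays surjective when any two quadruples are kept fixed. Hence nearby
$\Phi_0^{-1}(0)$ is a manifold that projects submersively onto any two
quadruples. It therefore contains an admissible $x_0$ at which $d\Phi_0$ is
surjective. Choose $c_0$ with $\Phi(x_0)+Tc_0=0$. By the implicit function
theorem, for small $\ep\ne0$ the map $y/\ep$ has a zero near $(x_0,c_0)$ at
which it is a submersion.
\end{proof}

The proof of (b) also applies when $\Phi_0$ is a direct sum of several maps, each
linear in the amplitudes of its own group of quadruples, provided that each
group satisfies the hypothesis.

\subsection{The rank of the linear approximation}\label{s:rank}

Put
$$s=p+q,\qquad v=pq,\qquad w=q-p,$$
and let $\bar\jmath\in\{0,1\}$ be the parity of $j$. The space $V_0$ will have a
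basis
\begin{equation}\label{mon}
w^{2+\bar\jmath}\,s^i\,v^{\lfloor j/2\rfloor},\qquad (i,j)\in\Delta\subset\ZZ^2 .
\end{equation}
For $p\ne q$ the quantities $s$, $v$, $\gamma_0=w^2(a+b)$, $\gamma_1=w^3(a-b)$
are local coordinates on the space of quadruples. In them $\Phi_0$ is the map
with components
\begin{equation}\label{toric}
\sum_{\alpha=1}^g m_\alpha(i,j),\qquad
m_\alpha(i,j)=\gamma_{\alpha\bar\jmath}\,s_\alpha^i\,v_\alpha^{\lfloor j/2\rfloor},
\qquad (i,j)\in\Delta .
\end{equation}
Denote its generic rank by $\rk_g\Delta$. We call $\Delta$ {\it regular} if
$\rk_g\Delta=\min(4g,|\Delta|)$ for all $g$.

\paragraph{Cuts and tiles.}
Lift $(i,j)$ to $(i,j,\bar\jmath)\in\ZZ^3$. A set is {\it independent} if its
lift is affinely independent. A {\it tile} is an independent set of four points.
A {\it cut} is a partition into two sets whose lifts are strictly separated by a
plane. The next lemma is a form of Draisma's bound \cite{Dr}.

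\begin{lemma}\label{L:cut}
If $\Delta$ is independent, then $\rk_1\Delta=|\Delta|$. If
$\Delta=\Delta_1\sqcup\Delta_2$ is a cut, then
$\rk_{g_1+g_2}\Delta\ge\rk_{g_1}\Delta_1+\rk_{g_2}\Delta_2$. Hence $\Delta$ is
regular if repeated cuts divide it into tiles and at most one further
independent set.
\end{lemma}

\begin{proof}
The four logarithmic derivatives of $m_\alpha$ span the affine functions of the
lift, which gives the first claim. For the second, choose non-zero minors of
maximal size in the Jacobian matrices for $\Delta_1$ and $\Delta_2$, with
derivatives taken in the logarithms of the variables. Consider the minor for
$\Delta$ on the union of their rows and columns. Let $\ell$ be an integer affine
function of the lift, positive on $\Delta_1$ and negative on $\Delta_2$. Rescale
the variables of the first $g_1$ terms so that their $m_\alpha$ are multiplied
by $\lambda^\ell$. In the Laplace expansion the highest power of $\lambda$
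occurs once, and its coefficient is, up to sign, the product of the two chosen
minors.
\end{proof}

A {\it column} is the set of points of $\Delta$ with given $i$; we order the
columns by decreasing $i$. We use two kinds of cuts. The first separates all
columns preceding a given one, together with those points of the given column
for which $j<j_{\bar\jmath}$ (or $j>j_{\bar\jmath}$). The two thresholds
$j_0,j_1$ are arbitrary. The second applies to a set lying in two columns, and
separates arbitrary lower parts of them from the upper parts.

The following sets are tiles:
\begin{itemize}
\item[(A)] three points of one column, not all of the same parity, and a point of
another column;
\item[(B)] two points of equal parity in one column and two points of different
parity in another.
\end{itemize}
Call a subset of a column {\it mixed} if no three successive elements of it have
the same parity. Suppose that two mixed sets in different columns have $4l$
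points in total, and that the size of the first belongs to
$\{l,l+2,\dots,3l\}$. Then cuts of the second kind divide their union into $l$
tiles of type (A).

\paragraph{The standard step.}
Suppose that the remainder of the current column is a mixed set of
$r=3r_1+r_0>0$ points, $0\le r_0\le2$. Suppose that the next column is an
interval of $n>r_1+3r_0$ points. Cut off the remainder together with the lowest
$r_1+3r_0$ points of the interval, and divide this piece into tiles of type (A).
The new remainder is an interval of $r'$ points, where
\begin{equation}\label{step}
r'=n-r_1-3r_0,\qquad 3r'\ge3n-r-16 .
\end{equation}

\begin{lemma}\label{L:end}
Suppose that after tiles have been cut off there remain a mixed set $R$ of $r$
points in the last but one column, and the whole last column, which is an
interval of $n$ points. Let
\begin{equation}\label{endc}
r\le n\le3r+3 .
\end{equation}
If $r+n=4l$ with $r-l$ odd, assume also that $R$ was produced by a standard
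step. Then $\Delta$ is regular.
\end{lemma}

\begin{proof}
Write $r+n=4l+e$ with $0\le e\le3$. Then $l\le r\le3l+e$. If $e>0$ or $r-l$ is
even, the interval $[r-e,r]$ meets $\{l,l+2,\dots,3l\}$. So $l$ tiles of type
(A) can be cut off from below, and the remaining $e$ points are independent.

Otherwise $l<r<3l$. The last standard step split a column, numbered from $0$,
into $\{0,\dots,h-1\}$ and $R=\{h,h+1,\dots\}$ with $h\ge1$. Exchange the points
$h-1$ and $h$ between these two parts. This is again a cut of the first kind and
both parts are mixed, so the step can still be carried out. Now the two lowest
points of $R$ have equal parity. They form a tile of type (B) with the two
lowest points of the last column. What remains has parameters $(r-2,l-1)$ in
place of $(r,l)$ and splits into tiles of type (A).
\end{proof}

Let three consecutive columns have lengths $n_-\le n\le n_+$ with $n_-+n_+=2n$
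and $n\ge13$. By \eqref{step}, the standard step into the middle column is
possible and
\begin{equation}\label{large}
3r'+3\ge3n-n_--13\ge n_+ .
\end{equation}
So for such progressions \eqref{endc} needs to be checked only for remainders in
columns of length at most $12$.

\begin{proposition}\label{P:stairs}
Let $\Delta$ consist of equally spaced columns of the form $\{0,\dots,n-1\}$,
whose lengths $n$ form an initial segment of one of the sequences
$$\text{\rm (i) } 1,2,3,\dots;\qquad\text{\rm (ii) } 1,3,5,\dots;\qquad
\text{\rm (iii) } 2,4,6,\dots .$$
Then $\rk_g\Delta=\min(4g,|\Delta|)$, except possibly for the lengths $(1,3,5)$
with $g=2$ and $(2,4,6,8)$ with $g=5$. In these two cases $|\Delta|=4g$ and
$\rk_g\Delta\ge4g-1$.
\end{proposition}

\begin{proof}
We label a column by its length. Thus $(5{:}234\,|\,6{:}0)$ consists of the
points $j=2,3,4$ of the column of length $5$ and the point $j=0$ of the column of
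length $6$. Let $n$ be the last length. All the tiles listed below are obtained
by the two kinds of cuts.

(i) Use the tiles
\begin{gather*}
(1{:}0\,|\,2{:}01\,|\,3{:}2),\quad (3{:}01\,|\,4{:}02),\quad
(4{:}13\,|\,5{:}01),\\
(5{:}234\,|\,6{:}0),\quad (6{:}123\,|\,7{:}0),\quad (6{:}45\,|\,7{:}13).
\end{gather*}
The first has three non-collinear even points and one odd point; the others are
of type (A) or (B). For $n\le5$ the tiles contained in $\Delta$ leave an
independent set. For $n=6,7$ use the first three or four tiles, respectively,
and Lemma \ref{L:end} with $(r,n)=(3,6),(5,7)$. All six tiles leave the mixed
set $7{:}2456$. For $n=8$ finish with $(7{:}24\,|\,8{:}01)$ and two tiles of
type (A). For $n\ge9$ use standard steps. The remainders in columns $8,\dots,12$
have $4,5,3,10,6$ points. So \eqref{endc} holds for $9\le n\le13$, and by
\eqref{large} for all larger $n$.

(ii) Use the tiles
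$$(1{:}0\,|\,3{:}012),\quad(5{:}012\,|\,7{:}0),\quad(5{:}34\,|\,7{:}13).$$
The cases $n=1,3$ are clear. For $n=5$ we get independent pieces of sizes
$4,3,2$. For $n=7$ use the first tile and Lemma \ref{L:end} with $(r,n)=(5,7)$.
For $n\ge9$ the three tiles leave $7{:}2456$, and standard steps leave $5$ and
$4$ points in columns $9$ and $11$. Lemma \ref{L:end} applies to $(4,9)$,
$(5,11)$, $(4,13)$, and by \eqref{large} to all larger $n$.

(iii) Use the tiles $(2{:}01\,|\,4{:}02)$ and $(4{:}13\,|\,6{:}01)$. The cases
$n=2,4$ are clear. For $n=6$ use the first tile and Lemma \ref{L:end} with
$(r,n)=(2,6)$. The two tiles leave four points in column $6$, and standard steps
leave $4,6,10$ points in columns $8,10,12$. For $n=8$ this gives independent
pieces of sizes $4,4,4,4,3,1$. For $n\ge10$ Lemma \ref{L:end} applies.

In the two exceptional configurations the stated ranks follow from the sizes of
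the pieces and Lemma \ref{L:cut}.
\end{proof}

\section{The KP hierarchy}

\subsection{The bilinear relation}

Put $\xi(\bt,z)=\sum_{j\ge1}t_jz^j$ and $[z]=\{z,z^2/2,z^3/3,\dots\}$. The KP
hierarchy is the relation
$$
\oint_{C_\infty}e^{\xi(\bt-\bt',z)}\,\tau(\bt-[z^{-1}])\,\tau(\bt'+[z^{-1}])\,dz=0 .
$$
In the notation of \cite{Z23}, its quasi-periodic solutions are
\begin{equation}\label{taukp}
\tau(\bt)=\exp\Bigl(-\frac12\sum_{i,j}\Omega_{ij}t_it_j\Bigr)\,
\Theta\Bigl(\sum_j\vec U_jt_j+\vec Z\Bigr).
\end{equation}
Let $V$ be the space of polynomials $f=\sum f_{ij}p^iq^j$ of degree less than
$N$. The pairing $\langle f,A\rangle=\sum f_{ij}A_{ij}$ identifies $S_N$ with
$V^*$.

\subsection{Jets of the tau-function}\label{s:kpjets}

Take one sphere with $g$ pairs of points $p_\alpha,q_\alpha$ and amplitudes
$\ep a_\alpha,\ep b_\alpha$. Lemma \ref{L:sew} with $\psi_0=z^j$ gives
$$
A_{ij}=\ep\sum_\alpha\bigl(a_\alpha p_\alpha^iq_\alpha^j
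+b_\alpha q_\alpha^ip_\alpha^j\bigr)+O(\ep^2).
$$
To first order at $A=0$, the operator \eqref{triv} adds $c_m+c'_mj$ to $A_{ij}$,
where $m=i+j+1$. A polynomial annihilates all these variations exactly when each
of its homogeneous components vanishes to second order at $p=q$. So \eqref{y}
and \eqref{Phi} hold with $y=A$.

The space $V_0$ has codimension $2N-1$. It has the basis \eqref{mon} with
$i,j\ge0$, $i+j\le N-3$. This is case (i) of Proposition \ref{P:stairs}, so
$\Phi_0$ has rank $\min(4g,d_N)$. Theorem \ref{T1} for KP follows from Lemma
\ref{L:red}(a) and \eqref{count}. Theorem \ref{T2} follows from Lemma
\ref{L:red}(b) with $g_*=g_N$ and scaling.

One cannot in general replace the bound in Theorem \ref{T2} by $g_N$. We have
$g_4=1$, but in genus one
$\p_{t_1}^2\log\tau={\rm const}-U^2\wp(Ut_1+\dots)$ with $U\ne0$. Since $\wp'$
and $\wp''$ have no common zeros, the $4$-jet of $\tau=1$ is not in $X_{1,4}$.

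\subsection{Recovering the curve}\label{s:torelli}

Here we deduce Theorem \ref{T3} from Theorem \ref{T1}, for $M=1$ and $M=2$ at
once. Write $\cP_n=\cP_{g,n}$, and let $K_n\subset\CC(\cP_n)$ be the field
generated by the coordinates $A$ of weight at most $n$. By Theorem \ref{T1},
$\CC(\cP_n)$ is algebraic over $K_n$ for all $n\ge N$.

\paragraph{Essential coordinates.}
By {\it essential coordinates} of weight $n+1$ we mean linear combinations of
the $A^{\mu\nu}_{ij}$ with $\mu\ne\nu$, $i+j=n$, and of the
$\langle(p-q)^2h,A^{\mu\mu}\rangle$ with $h$ homogeneous of degree $n-2$. The
fibers of $\cP_{n+1}\to\cP_n$ are the orbits of the operators \eqref{triv} with
$m=n+1$. These add $c+c'j$ to $A^{\mu\mu}_{ij}$ for $i+j=n$, and fix all other
coordinates on $S_{n+1}$. Therefore:
\begin{itemize}
\item[(a)] the essential coordinates of weight $n+1$ are regular functions on
$\cP_n$;
\item[(b)] if two points of $\cP_n$ have the same $n$-jet and the same essential
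coordinates of weight $n+1$, then any lift of the first to $\cP_{n+1}$ has the
same $(n+1)$-jet as some lift of the second.
\end{itemize}

\paragraph{Two vector fields.}
We use two elementary cases of the action of differential operators on Krichever
data \cite{ADKP}. First, multiply the transition function of $L$ near a marked
point $P_\lambda$ by $e^{\ep k}$. Second, move $P_\lambda$, shifting $k^{-1}$ by
a constant and keeping $L(-\sum P_\mu)$ and its trivializations fixed. These
deformations act on the $\lambda$th component of $W$ by the operators $k$ and
$-k^2\p_k-k$. Applying them to \eqref{basis}, we get the derivations
\begin{align*}
D_\lambda A^{\mu\nu}_{ij}&=\delta_{\lambda\mu}A^{\mu\nu}_{i+1,j}
-\delta_{\lambda\nu}A^{\mu\nu}_{i,j+1}-A^{\mu\lambda}_{i0}A^{\lambda\nu}_{0j},\\
D'_\lambda A^{\mu\nu}_{ij}&=\delta_{\lambda\mu}(i+1)A^{\mu\nu}_{i+1,j}
+\delta_{\lambda\nu}(j+1)A^{\mu\nu}_{i,j+1}.
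\end{align*}
They preserve the ideal of polynomial identities valid in genus $g$, and they
map $K_n$ into $K_{n+1}$.

\begin{lemma}\label{L:ess}
For $n\ge N$ the essential coordinates of weight $n+2$ belong to $K_{n+1}$.
\end{lemma}

\begin{proof}
Let $B$ be essential of weight $n+1$. By (a) it is algebraic over $K_n$.
Differentiating its minimal equation, we find that $D_\lambda B$ and
$D'_\lambda B$ lie in $K_{n+1}$. The quadratic terms of $D_\lambda B$ lie in
$K_{n+1}$ as well, hence so do the linear terms. For $\mu\ne\nu$ this gives all
$A^{\mu\nu}_{ij}$ of weight $n+2$. For $B=\langle(p-q)^2h,A^{\mu\mu}\rangle$ it
gives the same expression with $h$ replaced by
$$(p-q)h\qquad\text{or}\qquad\bigl(p^2\p_p+q^2\p_q+3(p+q)\bigr)h .$$
At $q=p$ the second polynomial equals $(n+4)\,p\,h(p,p)$. So these polynomials
span all forms of degree $n-1$.
\end{proof}

\paragraph{Proof of Theorem \ref{T3}.}
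By Lemma \ref{L:ess}, for each $n\ge N+1$ there is a polynomial $Q_n$ on $S_n$,
not identically zero on $\cP_n$, such that the $n$-jet determines the essential
coordinates of weight $n+1$ wherever $Q_n\ne0$. Take $x\in\cP_{N+1}$ such that
no $Q_n$ vanishes identically on the fiber over $x$. This excludes countably
many proper subvarieties. Choose successive lifts of $x$ with the same property;
then all $Q_n$ are non-zero at these lifts.

Let $x'\in\cP_{N+1}$ have the same jet as $x$. By (b) and induction, $x'$ has
successive lifts with the same jets as those of $x$. In the limit we get two
formal Krichever data with the same $W$. They are isomorphic, so $x'=x$. Thus a
very general fiber of $\cP_{N+1}\to X_{g,N+1}$ is a single point, and the map is
birational onto its image. \qed

\section{2D Toda lattice hierarchy}

\subsection{The bilinear relation}\label{s:todabil}

The hierarchy is the following relation for a sequence of series
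$\tau_n(\bt,\bar\bt)$, $n\in\ZZ$:
\begin{multline*}
\oint_{C_\infty}z^{n-n'-1}e^{\xi(\bt-\bt',z)}\,
\tau_n(\bt-[z^{-1}],\bar\bt)\,\tau_{n'+1}(\bt'+[z^{-1}],\bar\bt')\,dz\\
=\oint_{C_0}z^{n-n'-1}e^{\xi(\bar\bt-\bar\bt',z^{-1})}\,
\tau_{n+1}(\bt,\bar\bt-[z])\,\tau_{n'}(\bt',\bar\bt'+[z])\,dz .
\end{multline*}
The substitution $z=1/k$ on the right turns it into the two-component KP
hierarchy. The quasi-periodic solutions are
\begin{equation}\label{tautoda}
\tau_n=e^{-Q(n,\bt,\bar\bt)}\,\Theta\Bigl(n\vec U_0+\sum_j\vec U_jt_j
+\sum_j\vec V_j\bar t_j+\vec Z\Bigr),
\end{equation}
where $Q$ is the quadratic form of \cite[\S4.3]{Z23}. The linear function in the
extra exponential factor may involve $n$.

We normalize $\tau_0(0,0)=1$ and assume nothing about the other $\tau_n(0,0)$.
Both $t_j$ and $\bar t_j$ have weight $j$. The coefficient of a monomial of
weight $m$ in $\tau_n$ is given the weight $m+n^2$. This is the energy grading of
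the Fock space, and it is the weight meant in section \ref{s:data} and in the
definition of the $N$-jet.

\subsection{Jets of the tau-function}

Take one sphere with marked points $P_1=\infty$, $P_2=0$, and attach $g$ handles
as in section \ref{s:kpjets}. Put $I=i$ if $\mu=1$ and $I=-i-1$ if $\mu=2$.
Define $J$ from $(\nu,j)$ in the same way. Then $\psi^\nu_j$ is the section with
$\psi_0=z^J$. We use the coordinates
$$y_{IJ}=(-1)^{\mu-1}\bigl(A^{\mu\nu}_{ij}-A^{\mu\nu}_{ij}|_{\ep=0}\bigr).$$
The condition $i+j<N$ becomes
\begin{equation}\label{diamond}
|I+J+1|\le N,\qquad|I-J|\le N .
\end{equation}
Let $V$ be spanned by the corresponding monomials $p^Iq^J$. Expanding
\eqref{expand} at $\infty$ and at $0$, we get
$$
y_{IJ}=\ep\sum_\alpha\bigl(a_\alpha p_\alpha^Iq_\alpha^J
+b_\alpha q_\alpha^Ip_\alpha^J\bigr)+O(\ep^2).
$$

At $\ep=0$, the $m$th term of \eqref{triv} at $P_1$ takes $z^J$ to
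$(c_m+c'_mJ)z^{J-m}$ in the first component. If $J\ge m$, we subtract the same
multiple of the element $z^{J-m}$ of $W$, which transfers this term to the
second component with the opposite sign. In both cases the variation of $y_{IJ}$
is $(c_m+c'_mJ)\,\delta_{I+J+1,m}$. Similarly, the point $P_2$ gives arbitrary
affine functions of $J$ on the lines $I+J+1=-m$. So \eqref{y} and \eqref{Phi}
hold, and $V_0$ has codimension $2(2N+1)=\kappa_N$.

For $|m|\le N$, the component of $V$ of degree $m-1$ consists of all forms of
degree $N$ or $N-1$ multiplied by a fixed power of $v=pq$. The degree is $N$ when
$m-1-N$ is even. Hence $V_0$ has the basis \eqref{mon}, where $\Delta$ is given
by
$$
|i+j+3|\le N,\qquad 0\le i\le N-2,\qquad j\text{ is even if }i=N-2 .
$$
So the first column has $N$ points of the same parity. It is followed by $N-2$
intervals of length $2N+1$.

This configuration is regular. For $N=2$ it has two points. For $N\ge3$ remove
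the first column by $\lfloor N/2\rfloor$ tiles of type (B) and, if $N$ is odd,
one tile of type (A), using the lowest points of the second column. The remainder
of the second column is an interval of $N+1$ points for even $N$, and of $N-1$
points for odd $N$. This settles $N=3$. For $N\ge4$ we make standard steps and
apply Lemma \ref{L:end}; its additional assumption is not needed because
$|\Delta|=d_N\equiv2\pmod4$. For $N=4$ we have $(r,n)=(5,9)$. For $N=5$ one
standard step gives $(r,n)=(7,11)$. For $N\ge6$ the inequality \eqref{large}
applies.

Lemma \ref{L:red}(a) and \eqref{count} now prove Theorem \ref{T1} for the Toda
lattice. By section \ref{s:torelli}, Theorem \ref{T3} follows.

\subsection{Arbitrary jets}

For Theorem \ref{T2} we need curves with $A$ close to zero, so we start from two
spheres and put $y=A$. To first order in $\ep$, the handles attached to the
$\mu$th sphere and the operators \eqref{triv} at $P_\mu$ contribute only to
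$A^{\mu\mu}$, exactly as for KP. Each of the two diagonal blocks thus has full
rank with $\lceil(N-1)(N-2)/8\rceil$ handles.

A tube joining the point $p$ of the first sphere to the point $q$ of the second
contributes $a\,p^iq^l$ to $A^{12}_{il}$ and $b\,p^iq^l$ to $A^{21}_{li}$. This
is the map \eqref{toric} with $(s,v,\gamma_0,\gamma_1)=(p,q,a,b)$ and columns of
lengths $2,4,\dots,2N$. By Proposition \ref{P:stairs}, it has full rank with
$\lceil N(N+1)/4\rceil$ tubes if $N\ne4$, and with $6$ tubes if $N=4$.

Let $G$ be the sum of these three numbers. For $N\ne4$,
$$
G\le\frac{(N-1)(N-2)+6}{4}+\frac{N(N+1)+2}{4}=g_N+\frac52 ,
$$
and for $N=4$ we have $G=8=g_4+2$. So $G\le g_N+2$. By Lemma \ref{L:red}(b) for
a direct sum of three maps, any total number of handles and tubes not less than
$2G+6$ yields a neighborhood of $A=0$. The genus is this number minus one, so
every $g\ge2g_N+9$ is covered.

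\section{The BKP hierarchy}\label{s:bkp}

\subsection{The bilinear relation}

Now only the odd times $\bt_{\rm o}$ are present, and the relation is
$$
\oint_{C_\infty}e^{\xi(\bt_{\rm o}-\bt'_{\rm o},z)}\,
\tau(\bt_{\rm o}-2[z^{-1}]_{\rm o})\,\tau(\bt'_{\rm o}+2[z^{-1}]_{\rm o})\,
\frac{dz}{2\pi iz}=\tau(\bt_{\rm o})\,\tau(\bt'_{\rm o}).
$$
Its normalized formal solutions are freely parametrized by the coefficients of
the Schur functions $Q_{(j,i)}$, $j>i\ge0$, the other coefficients being their
Pfaffians (\cite[Ch.~7]{HB}, \cite[\S2.4]{WY}). Hence $S_N$ is an affine space of
dimension $\lfloor(N+1)^2/4\rfloor=\kappa_N+d_N$.

\paragraph{Curves with involution.}
Call KP data of genus $2g$ {\it symmetric} if $\Gamma$ has an involution $\iota$
with exactly two fixed points, the marked point $P_\infty$ and a point $P_0$,
and
\begin{equation}\label{sym}
\iota^*k=-k,\qquad L\otimes\iota^*L\cong K_\Gamma(P_0+P_\infty).
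\end{equation}
For symmetric data the KP tau-function at zero even times is, up to the
exponential of a linear function, the square of the Prym tau-function
$$
\tau(\bt_{\rm o})=\exp\Bigl(-\frac14\sum_{i,j\ \rm odd}\Omega_{ij}t_it_j\Bigr)\,
\Theta_{\rm Pr}\Bigl(\sum_{j\ \rm odd}\vec U_jt_j+\vec z\Bigr).
$$
All Prym tau-functions with $\tau(0)\ne0$ arise in this way
(\cite{DJKM82}, \cite[\S5]{Z23}).

The BKP jet is thus a polynomial function of the KP jet, so $X_{g,N}$ is
constructible. The covering has $3g-1$ moduli and $L$ has $g$. The odd local
parameter contributes $\lfloor N/2\rfloor+1$ coefficients, and the linear
function contributes $\lceil N/2\rceil$. Hence $\dim X_{g,N}\le4g+N$.

\paragraph{Coordinates.}
Let $V$ be the space of polynomials of degree less than $N$ with
$f(-q,-p)=f(p,q)$, that is, even in $s$ as functions of $(s,w)$. It has dimension
$\dim S_N$ and the basis
$$
f_{lm}=(q-p)^l\,\frac{q^m-p^m}{p-q},\qquad m\ \text{odd},\quad l\ge0,\quad l+m\le N .
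$$
Define $y\in V^*$ by
$\langle f_{lm},y\rangle=2\,\p_{t_1}^l\p_{t_m}\log\tau(0)$. The one-soliton
function
\begin{equation}\label{sol}
1+\frac{a}{p-q}\bigl(e^{\xi(\bt,q)-\xi(\bt,p)}-1\bigr)
\end{equation}
solves BKP when it is restricted to odd times. For it
$\langle f,y\rangle=2af(p,q)+O(a^2)$. These vectors span $V^*$, so $y$ is a local
coordinate system on $S_N$ at $\tau=1$.

With all times present, \eqref{sol} is the KP tau-function with
$A_{ij}=ap^iq^j$, and such arrays span the space of KP jets. Since
$\tau^2=\tau^{\rm KP}$ at zero even times, we conclude that for symmetric data
\begin{equation}\label{yA}
\langle f,y\rangle=\langle f,A\rangle+
(\text{a polynomial in $A$ with terms of degree}\ge2).
\end{equation}

\subsection{Jets of the tau-function}

Take one sphere. For each quadruple $(p,q,a,b)$ attach two handles, with the
following points and amplitudes:
\begin{equation}\label{table}
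\begin{array}{c|cccc}
(p_e,p_{\bar e})&(p,q)&(q,p)&(-p,-q)&(-q,-p)\\ \hline
a_e/\ep&ap/s&bq/s&bp/s&aq/s
\end{array}
\end{equation}
Put $\rho_e(u)=(1+u/p_e)^{1/2}$, and define $e^*$ by $p_{e^*}=-p_e$. The products
$a_ea_{\bar e}$ are the same for the two handles. So $z\mapsto-z$ is an
involution of $\Gamma$, and its only fixed points are $0$ and $\infty$.

Let $\psi,\chi$ be local sections of $L$, represented in \eqref{glue} by
$F_e,G_e$. In the annulus around $p_e$ we have
$$
\psi(z)\chi(-z)\frac{dz}{z}=F_e(u)\,G_{e^*}(-u)\frac{du}{p_e}
=\frac{a_{e^*}}{a_{\bar e}\,p_e}\,F_{\bar e}(u')\,G_{\bar e^*}(-u')\,du' .
$$
By \eqref{table}, $a_{e^*}/(a_{\bar e}p_e)=1/p_{\bar e}$. So this differential is
compatible with the sewing and defines the isomorphism \eqref{sym}. The data are
symmetric.

From \eqref{expand}, \eqref{yA} and $f(-q,-p)=f(p,q)$ we obtain exactly
\eqref{Phi}. In \eqref{triv} we use the $N$ parameters $c_m$ with odd $m\le N$
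and $c'_m$ with even $m$, $2\le m\le N$. They preserve \eqref{sym}. A homogeneous
$f\in V$ of degree $m-1$ is even in $w$ for odd $m$ and odd in $w$ for even $m$.
In both cases it annihilates the corresponding variation if and only if it is
divisible by $w^2$. So \eqref{y} holds, $T$ is injective, and $V_0$ has
codimension $N$.

The space $V_0$ has the basis \eqref{mon} with $i,j\ge0$, $i$ even and
$i+j\le N-3$. This is case (ii) or (iii) of Proposition \ref{P:stairs}, with last
length $N-2$. Lemma \ref{L:red}(a) proves Theorem \ref{T1} unless
$$(N,g)=(7,2)\quad\text{or}\quad(10,5).$$
Lemma \ref{L:red}(b) with $g_*=g_N$ proves Theorem \ref{T2} for $N\ne10$ (note
that $g_7=3$). The remaining cases are treated in the next two subsections.

\subsection{The two resonant cases}\label{s:res}

Let $(N,g)=(7,2)$ or $(10,5)$. The differential $J_0$ of $\Phi+Tc$ acts on a
space of dimension $4g+N$, and at a general point its rank is at least
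$4g+N-1$. We shall find $f\in V$ and a tangent vector $\zeta$ such that
\begin{equation}\label{crit}
fJ_0=0,\qquad J_0\zeta=0,\qquad\langle f,d\Phi_2\,\zeta\rangle\ne0 .
\end{equation}
Then $J_0+\ep\,d\Phi_2+O(\ep^2)$ has larger rank than $J_0$ for small
$\ep\ne0$. Indeed, border a maximal non-zero minor of $J_0$ by the row $f$ and
the column $\zeta$. The result is that minor times
$\ep\langle f,d\Phi_2\,\zeta\rangle$, up to $O(\ep^2)$. So \eqref{crit} completes
the proof of Theorem \ref{T1}.

\paragraph{The kernel and the cokernel.}
The elements of $V_0$ are $w^2(h_0+wh_1)$, where $h_0,h_1$ are polynomials on the
plane with coordinates $(s^2,v)$. Their degrees are at most $(2,1)$ for $g=2$ and
$(3,3)$ for $g=5$. Let $C=0$ be the line ($g=2$) or the conic ($g=5$) through the
points $Y_\alpha=(s_\alpha^2,v_\alpha)$. A general $x$ can be written in the form
\begin{equation}\label{param}
(\gamma_{\alpha0},\gamma_{\alpha1})=
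\lambda_\alpha\bigl(\ell_0(Y_\alpha),\ell_1(Y_\alpha)\bigr),
\end{equation}
where $\ell_0,\ell_1$ are affine functions on the plane, and $\ell_0=1$ if
$g=2$. For $g=2$ this is clear. For $g=5$ it says that a rational function of
degree two on the conic can take general values at five points.

Put
$$f=w^2C\cdot(\ell_1-w\ell_0).$$
For this $f$, both $h_0$ and $h_1$ vanish at $Y_\alpha$, and
$\gamma_{\alpha0}h_0+\gamma_{\alpha1}h_1$ vanishes there to second order. Hence
$fJ_0=0$.

Let $\theta$ be a rational parameter on $C$. For any element of $V_0$, the
restriction of $\ell_0h_0+\ell_1h_1$ to $C$ is $H(\theta)/E(\theta)$, where
$\deg H\le2g-2$ and the denominator $E$ is fixed. The value of $\Phi_0$ on this
element is $\sum_\alpha\tilde\lambda_\alpha H(\theta_\alpha)$ with
$\tilde\lambda_\alpha=\lambda_\alpha/E(\theta_\alpha)$. The residues of
$H(\theta)\,d\theta/\prod_\beta(\theta-\theta_\beta)^2$ at the points
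$\theta_\alpha$ add up to zero. This is a linear relation between the
$H(\theta_\alpha)$ and $H'(\theta_\alpha)$. It gives a vector in the kernel of
$d\Phi_0$ which keeps $C,\ell_0,\ell_1$ fixed and has
\begin{equation}\label{vel}
\dot\theta_\alpha=\tilde\lambda_\alpha^{-1}
\prod_{\beta\ne\alpha}(\theta_\alpha-\theta_\beta)^{-2}.
\end{equation}
A unique variation of $c$ completes it to a vector $\zeta$ with $J_0\zeta=0$.
Both $f$ and $\zeta$ are locally holomorphic in the parameters
$p_\alpha,q_\alpha,\lambda_\alpha,\ell_0,\ell_1$.

\paragraph{The resonance.}
By \eqref{yA}, $\langle f,\Phi_2\rangle$ is the sum of the second order term of
$\langle f,A\rangle$ and a quadratic form in $c$ and the first order term of $A$.
Consider it near the hypersurface $q_1=p_2$. The only singular terms come from
the sum over $e'$ in \eqref{expand}. There are four of them, with
$(p_{\bar e},p_{e'})=\pm(q_1,p_2)$ and $\pm(p_2,q_1)$. Adding them with the help
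of \eqref{table} and $f(-q,-p)=f(p,q)$, we get
\begin{equation}\label{pole}
\langle f,\Phi_2\rangle=\frac{p_1p_2+q_1q_2}{s_1s_2}\cdot
\frac{a_1a_2f(p_1,q_2)-b_1b_2f(q_2,p_1)}{q_1-p_2}+\text{regular terms}.
\end{equation}

Take $(p_1,q_1)=(1,2)$, $(p_2,q_2)=(2,3)$, and let all the other parameters be
general. Then $Y_1=(9,2)$ and $Y_2=(25,6)$. The pair $(p_1,q_2)$ corresponds to
the point $Y_*=(16,3)$, which is not on the line $Y_1Y_2$. So $C(Y_*)\ne0$, both
for this line and for a general conic through $Y_1,Y_2$. The first factor in
\eqref{pole} equals $8/15$, and the numerator of the second equals
$$
4\,C(Y_*)\Bigl((a_1a_2-b_1b_2)\,\ell_1(Y_*)-2(a_1a_2+b_1b_2)\,\ell_0(Y_*)\Bigr).
$$
This is non-zero: in general $a_1a_2\ne b_1b_2$, and $\ell_1(Y_*)$ can be varied
without changing $\ell_1(Y_1)$ and $\ell_1(Y_2)$.

Next, the curve $q=2$ has the tangent vector $(6,2)$ at $Y_1$. It is not
parallel to $Y_2-Y_1=(16,4)$, nor tangent to a general conic through $Y_1,Y_2$.
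Hence $dq_1/d\theta_1\ne0$. By \eqref{vel}, the derivative of $q_1-p_2$ along
$\zeta$ is a linear combination of $\lambda_1^{-1}$ and $\lambda_2^{-1}$ whose
first coefficient is non-zero. So it does not vanish for general
$\lambda_\alpha$.

Differentiating \eqref{pole} along $\zeta$ with $f$ fixed, we see that
$\langle f,d\Phi_2\,\zeta\rangle$ has a double pole on $q_1=p_2$. It is therefore
non-zero at general nearby values of the parameters. These give general, and in
particular admissible, points $x$. This proves \eqref{crit} and Theorem \ref{T1}.

\subsection{Arbitrary jets of weight ten}

It remains to prove Theorem \ref{T2} for $N=10$ and $g\ge12$. Here $\Phi_0$ has
full rank with six quadruples. Take six general quadruples, their six twins with
opposite amplitudes, and $g-12$ quadruples with zero amplitudes. Near this point
$\Phi_0^{-1}(0)$ is a connected manifold on which $d\Phi_0$ is surjective. It
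projects submersively onto any two quadruples that are not twins. As in Lemma
\ref{L:red}(b), we need an admissible point on it. The only conditions left are
$p_\alpha\ne p'_\alpha$ and $q_\alpha\ne q'_\alpha$, where the prime marks the
twin. By symmetry it suffices to show that $p_6-p_6'$ and $q_6-q_6'$ do not
vanish identically on this manifold.

The first five quadruples give a differential of corank one, whose image is the
annihilator of $f=w^2C\cdot(\ell_1-w\ell_0)$ from section \ref{s:res}. Since
$f(p_6,q_6)\ne0$, any variation of $(p_6,q_6)$ can be combined with a variation
of $a_6$ so that the change of $\Phi_0$ annihilates $f$. This change is then
cancelled by a variation of the first five quadruples. We get a tangent vector to
$\Phi_0^{-1}(0)$ that moves $(p_6,q_6)$ arbitrarily and fixes the twin. So
admissible points exist, and the rest of the proof of Lemma \ref{L:red}(b)
applies. Theorem \ref{T2} is proved.

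\paragraph{Correction to the statement of Proposition \ref{P:stairs}.}
The two exceptional configurations have $9$ and $20$ points, so the equality
$|\Delta|=4g$ there should read $|\Delta|\ge4g$. Only the bound
$\rk_g\Delta\ge4g-1$ is used.

\end{document}
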